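\documentclass[12pt,a4paper]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\emptyset}{\varnothing}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\operatorname{F}}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathcal E}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Type $\F_\infty$ for generalisations of Thompson's group $V$]
{A short proof that generalisations of Thompson's group $V$ and their
centralisers are of type $\F_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Mart\'inez-P\'erez, Matucci and Nucinkis proved that the generalised Thompson
group $V_r(\Sigma)$ of a valid, bounded and complete Cantor-algebra is of type
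$\F_\infty$. We give a short proof, which works directly in the poset of
admissible bases and uses neither a Stein complex nor matching complexes. It
does not need completeness, and it also shows that centralisers of finite
subgroups are of type $\F_\infty$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Thompson's group $V$ is the automorphism group of a free algebra in
which every element splits uniquely into two. Allowing several ways of
splitting, subject to a set of laws $\Sigma$, leads to the groups
$V_r(\Sigma)$ of \cite{KMN,MN}. Among them are the groups of Higman
\cite{higman}, Stein \cite{stein} and Brin \cite{brin}. The main theorem of
Mart\'inez-P\'erez, Matucci and Nucinkis \cite[Theorem 3.1]{MMN} states that
$V_r(\Sigma)$ is of type $\F_\infty$ if $\Sigma$ is valid, bounded and
complete. We reprove it in Theorem \ref{main}, assuming only that $\Sigma$ is
valid and bounded.

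Brown \cite{brown} treated Higman's groups by showing that descending links in
the poset $\PP$ of admissible bases are highly connected. With several ways of
splitting, overlapping contractions can have common lower bounds, and his
description of the links breaks down; see the end of \cite[Section 3]{MN}. For
Brin's groups $sV$ the links were analysed in \cite{KMN} when $s\leq 3$. Fluch,
Marschler, Witzel and Zaremsky \cite{FMWZ} reached all $s$ by passing to a Stein
complex of elementary expansions. They prove that this complex is contractible,
find a highly connected matching complex in each of its descending links, and
build up the rest of the link using a lexicographic height function and a case
analysis. The proof in \cite{MMN} follows this plan. The general frameworks of
Thumann \cite{thumann}, Witzel \cite{witzel}, Li \cite{li}, Farley and Hughes
\cite{FH} and Farley \cite{farley} also go through complexes of elementary
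expansions. They may well allow one to drop completeness too; the point of this
note is the proof.

We stay in $\PP$, and we never describe the descending link of a basis $A$.
Instead we sort the bases $B<A$ by the size of $|A|-|B|$. If this number is
large, the interval $(B,A)$ is highly connected, so $B$ can be discarded. If it
is small, $B$ contains almost all of $A$. The bases of the second kind can then
be coned off together, by contracting elements that they have not touched.

Both steps have precedents. The nerve argument for intervals, Lemma
\ref{interval}, is of the kind used for elementary intervals in twisted
Brin--Thompson groups by Belk and Zaremsky \cite[Lemma 7.6]{BZ} and by Zaremsky
\cite{zaremsky}. The use of a large supply of disjoint contractions goes back to
\cite[Lemma 4.20]{brown}, and underlies the connectivity criterion for flag
complexes of Belk and Forrest \cite{BF}. What we add is that the first step
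reduces the whole link to contractions of bounded support, and that these admit
the explicit null-homotopy \eqref{zigzag}.

In Section \ref{centralisers} we run the same argument in the fixed poset of a
finite subgroup. This shows that its centraliser is of type $\F_\infty$, without
the structure theory of centralisers used for this purpose in \cite{MMN}. The
only results quoted in our proofs are the standard topological facts listed at
the start of Section \ref{finiteness}.

\section{Background on generalised Thompson groups}

\subsection{Cantor-algebras}

The definitions are those of \cite{MN,MMN}. Fix colours $1,\ldots,s$ with
arities $n_1,\ldots,n_s\geq 2$. We consider algebras $T$ that have, for each
colour $i$, operations
$$\alpha_i=(\alpha_i^1,\ldots,\alpha_i^{n_i}):T\to T^{n_i}
\qquad\text{and}\qquad \lambda_i:T^{n_i}\to T,$$
written on the right, and that satisfy a set of laws
$\Sigma=\Sigma_1\cup\Sigma_2$. The laws in $\Sigma_1$ say that $\alpha_i$ and
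$\lambda_i$ are mutually inverse. Those in $\Sigma_2$ identify certain words of
length two in the $\alpha_i^j$; their exact form will not matter. The
\emph{Cantor-algebra} $U=U_r(\Sigma)$ is the free algebra satisfying $\Sigma$ on
a set $X$ of $r\geq 1$ elements. We write $\gen S$ for the subalgebra generated
by $S\subseteq U$, and we identify the tuple $u\alpha_i$ with its set of entries
when convenient.

A \emph{simple expansion} of a set replaces one element $b$ by the entries of
$b\alpha_i$, for some colour $i$. A \emph{simple contraction} replaces distinct
elements $b_1,\ldots,b_{n_i}$ by $(b_1,\ldots,b_{n_i})\lambda_i$. A set is
\emph{admissible} if finitely many such moves lead to it from $X$. We write
$S\leq S'$ if $S'$ arises from $S$ by a finite, possibly empty, sequence of
simple expansions. In that case $\gen S=\gen{S'}$.

\begin{definition}
The set of laws $\Sigma$ is
\begin{itemize}
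\item[i)] \emph{valid} if every admissible set of formal words in $X$ maps
injectively to $U$;
\item[ii)] \emph{bounded} if any two admissible subsets of $U$ with a common
admissible lower bound have a least upper bound;
\item[iii)] \emph{complete} if, for any two colours $i\neq i'$, the laws in
$\Sigma_2$ match the words $u\alpha_i^j\alpha_{i'}^k$ bijectively with the words
$u\alpha_{i'}^k\alpha_i^j$, in some order.
\end{itemize}
For valid $\Sigma$, the group $V_r(\Sigma)$ consists of the automorphisms of $U$
that carry some admissible subset onto an admissible subset.
\end{definition}

\noindent Throughout, $\Sigma$ is valid and bounded, and $G=V_r(\Sigma)$ acts on
the left.

\subsection{The poset of admissible bases}

Let $\PP$ be the set of admissible subsets of $U$. By boundedness and induction,
a finite non-empty family $\EE\subseteq\PP$ with a common lower bound has a
least upper bound $\bigvee\EE$. A family $(b_k)_{k\in K}$ in $U$ is a
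\emph{basis} if evaluation $\operatorname{Hom}(U,T)\to T^K$ is bijective for
every algebra $T$ satisfying $\Sigma$. The next two lemmas are routine (compare
\cite{KMN,MN}), and we include their proofs.

\begin{lemma}\label{local} Let $B\in\PP$ and $S\subseteq B$.
\begin{itemize}
\item[i)] $B$ is a basis, $B\cap\gen S=S$, and a simple expansion of $B$ of
colour $i$ has exactly $|B|+n_i-1$ elements.
\item[ii)] If $B\leq A$, then $S\leq A\cap\gen S$ and
$B\setminus S\leq A\setminus\gen S$. In particular, if also $S\subseteq A$, then
$B\setminus S\leq A\setminus S$.
\end{itemize}
\end{lemma}

\begin{proof}
Each $\alpha_i:T\to T^{n_i}$ is a bijection, so both kinds of move take bases,
viewed as families, to bases. By validity $U$ has more than one element. Hence
there are two endomorphisms of $U$ that differ on any chosen member of a basis
and agree on all the others. So no member lies in the subalgebra generated by
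the others, and in particular the members are distinct. This gives i).

For ii), following the expansions from $B$ to $A$ gives $A=S'\sqcup S''$ with
$S\leq S'$ and $B\setminus S\leq S''$. By i),
$A\cap\gen S=A\cap\gen{S'}=S'$. If $S\subseteq A$, then i) also gives $S'=S$.
\end{proof}

Thus $\PP$ is a poset on which cardinality is strictly increasing. We attribute
to a poset the topological properties of its order complex. Put
$$\PP^{\leq n}=\{A\in\PP\mid |A|\leq n\},\qquad L(A)=\{B\in\PP\mid B<A\}.$$
The poset $L(A)$ is the \emph{descending link} of $A$. It is finite, since a
finite set has finitely many simple contractions and each of them is smaller.

\begin{lemma}\label{action}
The poset $\PP$ is directed, hence contractible. The group $G$ acts on $\PP$
with finite stabilisers, and with finitely many orbits of simplices in each
$\PP^{\leq n}$.
\end{lemma}

\begin{proof}
Any two elements of $\PP$ are joined by a sequence $A_0,\ldots,A_k$ of simple
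moves. By induction, let $Y$ be an upper bound of $A_0$ and $A_{k-1}$. If
$A_k\leq A_{k-1}$, then $A_k\leq Y$. Otherwise $A_{k-1}$ lies below both $Y$ and
$A_k$, and these have an upper bound by boundedness. So $\PP$ is directed.

Automorphisms commute with moves, so $G$ preserves $\PP$ and its order. By Lemma
\ref{local} i), every bijection between admissible sets extends to a unique
element of $G$. Hence stabilisers are finite and $\PP^{\leq n}$ has finitely
many orbits of vertices. Since each $L(A)$ is finite, it has finitely many
orbits of simplices.
\end{proof}

\section{Finiteness conditions}\label{finiteness}

\noindent Our aim is the following theorem, which contains
\cite[Theorem 3.1]{MMN}.

\begin{theorem}\label{main}
If $\Sigma$ is valid and bounded, then $V_r(\Sigma)$ is of type $\F_\infty$.
\end{theorem}

We use four standard facts. An $m$-connected space, for $m\geq 0$, is understood
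to be non-empty.

\begin{itemize}
\item[(B)] \emph{Brown's criterion} \cite[Corollary 3.3]{brown}. Let a
contractible $\Gamma$-CW-complex with finite cell stabilisers be the union of
invariant subcomplexes $K_1\subseteq K_2\subseteq\cdots$, each finite modulo
$\Gamma$. If the connectivity of the pair $(K_{n+1},K_n)$ tends to infinity,
then $\Gamma$ is of type $\F_\infty$.

\item[(M)] \emph{The Morse lemma} (compare \cite{BB}). Let $h$ be a strictly
increasing integer-valued function on a poset. If $\{y\mid y<x\}$ is
$m$-connected whenever $h(x)=n$, then the pair $(\{h\leq n\},\{h<n\})$ is
$(m+1)$-connected. Indeed, the larger space arises from the smaller by coning
off these subposets.

\item[(N)] \emph{The nerve theorem} \cite[Theorem 10.6]{bjorner}. If a
simplicial complex is covered by finitely many subcomplexes, and every non-empty
intersection of these is contractible, then it is homotopy equivalent to the
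nerve of the cover.

\item[(H)] Order-preserving maps $f,g$ of posets with $f(x)\leq g(x)$ for all
$x$ are homotopic \cite[1.3]{quillen}. If $R'$ is the poset of non-empty finite
chains in a poset $R$, ordered by inclusion, then $\max:R'\to R$ is a homotopy
equivalence, being a simplicial approximation to the identity of $|R|$ on its
barycentric subdivision.
\end{itemize}

\subsection{Connectivity of intervals}

For $B\leq A$ in $\PP$ put $(B,A)=\{C\mid B<C<A\}$ and
$[B,A)=\{C\mid B\leq C<A\}$.

\begin{lemma}\label{growth}
There is an integer $N\geq 1$ such that, for every $B\in\PP$, the least upper
bound of any $k$ simple expansions of $B$ has at most $|B|+kN$ elements.
\end{lemma}

\begin{proof}
Fix $x\in X$ and an upper bound $Y$ of the $s$ simple expansions of $X$ at $x$.
Put $Y_x=Y\cap\gen x$ and $N=|Y_x|$. Since $x\alpha_i$ generates $\gen x$, Lemma
\ref{local} ii) gives $x\alpha_i\leq Y_x$ for all $i$.

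Let $b\in B$. As $X$ and $B$ are bases, $U$ has endomorphisms with $x\mapsto b$
and with $b\mapsto x$. They restrict to mutually inverse isomorphisms between
$\gen x$ and $\gen b$. The image $Y_b$ of $Y_x$ has $N$ elements, and
$b\alpha_i\leq Y_b$ for all $i$. Now, given $k$ simple expansions of $B$,
replace each $b\in B$ that is expanded in one of them by $Y_b$. The result is a
common upper bound with at most $|B|+kN$ elements, and the least upper bound is
no larger.
\end{proof}

\begin{lemma}\label{interval}
Let $m\geq 0$ and $B<A$. If $|A|-|B|>(m+2)N$, then $(B,A)$ is $m$-connected.
\end{lemma}

\begin{proof}
Let $E$ range over the simple expansions of $B$ with $E\leq A$. The least
element of any chain in $(B,A)$ lies above some $E$, so the subcomplexes $[E,A)$
cover $(B,A)$. The intersection of those indexed by a family $\EE$ is
$[\bigvee\EE,A)$. This is empty if $\bigvee\EE=A$, and is a cone otherwise. By
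Lemma \ref{growth} it is non-empty whenever $|\EE|\leq m+2$. So the nerve has
the same $(m+1)$-skeleton as the full simplex on its vertices, and is therefore
$m$-connected. Now apply (N).
\end{proof}

\subsection{Connectivity of descending links}

\begin{proposition}\label{link}
Let $m\geq 0$ and $D=(m+2)N$. If $A\in\PP$ and $|A|\geq(2D+1)n_1$, then $L(A)$
is $m$-connected.
\end{proposition}

\begin{proof}
Put $R=\{B\in L(A)\mid |A|-|B|\leq D\}$. Apply (M) to $L(A)$ with its order
reversed and with $h(B)=|A|-|B|$. The elements preceding $B$ form the interval
$(B,A)$, so Lemma \ref{interval} shows that the pair $(L(A),R)$ is
$(m+1)$-connected. As $L(A)\neq\emptyset$, it remains to show that the inclusion
$R\to L(A)$ is null-homotopic.

Let $J=\{1,\ldots,2D+1\}$, and choose pairwise disjoint ordered subsets
$Z_j\subseteq A$, $j\in J$, each with $n_1$ elements. If $I\subseteq J$ and
$B\in\PP$ contains $Z_j$ for all $j\in I$, let $B^I\leq B$ be obtained from $B$
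by contracting each of these $Z_j$ to $Z_j\lambda_1$. If $B'$ also contains
these $Z_j$, then
\begin{equation}\label{monotone}
B\leq B'\ \text{ and }\ I\supseteq I'\quad\Longrightarrow\quad
B^I\leq (B')^I\leq (B')^{I'}.
\end{equation}
The first inequality is Lemma \ref{local} ii) with $S=\bigcup_{j\in I}Z_j$, and
the second is immediate.

For a non-empty chain $\sigma$ in $R$, put
$$I(\sigma)=\{j\in J\mid Z_j\subseteq B\text{ for all }B\in\sigma\}.$$
We claim that $I(\sigma)\neq\emptyset$. Refine $\sigma\cup\{A\}$ to a sequence
of simple expansions from $\min\sigma$ to $A$. A step of colour $i$ raises the
cardinality by $n_i-1$ and introduces $n_i\leq 2(n_i-1)$ elements. So at most
$2D$ elements are introduced altogether, and some $Z_j$ contains none of them.
This $Z_j$ lies in every term of the sequence, which proves the claim.

As $\sigma$ grows, $\max\sigma$ increases and $I(\sigma)$ shrinks. By
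\eqref{monotone}, each of the four terms in
\begin{equation}\label{zigzag}
\max\sigma\ \geq\ (\max\sigma)^{I(\sigma)}\ \leq\ A^{I(\sigma)}\ \geq\ A^{J}
\end{equation}
is therefore an order-preserving function of $\sigma\in R'$, and the displayed
inequalities hold. All four take values in $L(A)$, because
$I(\sigma)\neq\emptyset$. The last is constant. The first is the homotopy
equivalence $\max:R'\to R$ followed by the inclusion $R\to L(A)$. By (H), this
inclusion is null-homotopic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{link} and (M), the connectivity of the pair
$(\PP^{\leq n+1},\PP^{\leq n})$ tends to infinity with $n$. Lemma \ref{action}
supplies the other hypotheses of (B).
\end{proof}

\section{Finiteness conditions for centralisers of finite subgroups}
\label{centralisers}

\noindent For complete $\Sigma$ the next result is proved in
\cite[Section 4]{MMN}, by decomposing the centraliser into semidirect products
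and applying Brown's criterion to each of them.

\begin{theorem}\label{cent}
If $\Sigma$ is valid and bounded and $Q\leq V_r(\Sigma)$ is finite, then
$C_{V_r(\Sigma)}(Q)$ is of type $\F_\infty$.
\end{theorem}

\begin{proof}
Let $\PP^Q$ be the poset of $Q$-invariant admissible sets. We check the
analogues of Lemma \ref{action}, Lemma \ref{interval} and Proposition \ref{link}
for the action of $C_G(Q)$ on $\PP^Q$. The first is due to Mart\'inez-P\'erez
and Nucinkis \cite[Section 3]{MN}, whose argument we repeat. Fix $m\geq 0$ and
put $D=(m+2)|Q|N$.

\smallskip\noindent\emph{The action.} Given $B\in\PP$, choose $Y\in\PP$ above
all $q^{-1}B$, $q\in Q$. Then $B\leq qY$ for all $q$, so $\bigvee_{q\in Q}qY$
exists, is $Q$-invariant and lies above $B$. Since $\PP$ is directed, it follows
that $\PP^Q$ is non-empty and directed, hence contractible. A $Q$-equivariant
bijection between members of $\PP^Q$ extends to an element of $C_G(Q)$, and
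there are finitely many $Q$-sets of each cardinality up to isomorphism. So
$\PP^Q\cap\PP^{\leq n}$ is finite modulo $C_G(Q)$. Stabilisers are finite by
Lemma \ref{action}.

\smallskip\noindent\emph{Intervals.} Let $B<A$ in $\PP^Q$ with $|A|-|B|>D$.
Cover $(B,A)\cap\PP^Q$ by the subcomplexes $[E,A)\cap\PP^Q$, where $E\leq A$ is
a simple expansion of $B$, not necessarily invariant. The intersection indexed
by a family $\EE$ is $[Y,A)\cap\PP^Q$, where
$$Y=\bigvee\{qE\mid q\in Q,\ E\in\EE\}\in\PP^Q.$$
It is empty if $Y=A$, and is a cone otherwise. Each $qE$ is a simple expansion
of $B$, so Lemma \ref{growth} gives $Y\neq A$ whenever $|\EE|\leq m+2$. By (N),
$(B,A)\cap\PP^Q$ is $m$-connected.

\smallskip\noindent\emph{Descending links.} There are finitely many transitive
$Q$-sets up to isomorphism. So every sufficiently large $A\in\PP^Q$ contains
$(2D+1)n_1$ distinct orbits isomorphic to the same $Q$-set $O$. Group them into
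disjoint subsets $Z_1,\ldots,Z_{2D+1}$, each a union of $n_1$ orbits, and fix
$Q$-isomorphisms $z_j:O\times\{1,\ldots,n_1\}\to Z_j$. By contracting $Z_j$ we
now mean replacing it with the $Q$-invariant set
$$\{(z_j(o,1),\ldots,z_j(o,n_1))\lambda_1\mid o\in O\}.$$
This is a sequence of simple contractions, so $B^I$ lies in $\PP^Q$ whenever $B$
does, and \eqref{monotone} still holds. The proof of Proposition \ref{link} now
applies word for word to $L(A)\cap\PP^Q$ and $R\cap\PP^Q$, with the present $D$
and $Z_j$. Hence $L(A)\cap\PP^Q$ is $m$-connected.

\smallskip The theorem follows from (M) and (B), applied to the filtration
$\PP^Q\cap\PP^{\leq n}$.
\end{proof}

\begin{remark}
Type $\F_\infty$ passes to direct factors. So Theorem \ref{cent} also recovers
the conclusion of \cite[Theorem 4.9]{MMN} about the direct factors of these
centralisers, with no hypothesis on the groups $V_t(\Sigma)$. Combined with the
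results on conjugacy classes of finite subgroups and on Bredon finiteness
conditions in \cite[Sections 4 and 6]{MN}, it shows that $V_r(\Sigma)$ is of
type quasi-$\underline{\F}_\infty$ for every valid and bounded $\Sigma$.
\end{remark}

\end{document}
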